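\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tX}{\widetilde X}
\newcommand{\db}{\overline\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
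\newcommand{\im}{\operatorname{Im}}

\title{Stein Criteria for Bundles of Bounded Symmetric Domains\\ with Arbitrary Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when a holomorphic fibre bundle whose fibre is a bounded symmetric domain is Stein. Over a compact Riemann surface, we show that the total space is always weakly $1$-complete, and that it is Stein unless the bundle has a holomorphic section. Over a compact K\"ahler manifold, we attach a semipositive class to an arbitrary monodromy representation and prove that the total space is Stein exactly when it is weakly $1$-complete and this class is K\"ahler. We also prove that all ball bundles over compact K\"ahler manifolds are weakly $1$-complete. The class therefore decides Steinness for every ball bundle, and for every bundle with reductive monodromy.
\end{abstract}

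\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}

A complex manifold is \emph{weakly $1$-complete} if it carries a smooth plurisubharmonic exhaustion. By Grauert's theorem \cite{Grauert}, it is Stein precisely when the exhaustion can be chosen strictly plurisubharmonic.

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge1$, and $\Omega$ is a bounded symmetric domain. A holomorphic fibre bundle over $X$ with fibre $\Omega$ is flat, so it has the form
\[
 p\colon E_\rho=\tX\times_\rho\Omega\longrightarrow X,\qquad \rho\colon\pi_1(X)\to\Aut(\Omega).
\]
The representation $\rho$ is \emph{reductive} if the Zariski closure of its image is reductive.

Over non-K\"ahler bases, even disc bundles can fail to be weakly $1$-complete \cite{DF}. Over K\"ahler bases the following is known.

\begin{theorem}[Diederich--Ohsawa \cite{DO}; Seo \cite{Seo}]
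The manifold $E_\rho$ is weakly $1$-complete if $\Omega=\B^1$ or $\B^2$, or if $\rho$ is reductive.
\end{theorem}

Seo also treats some further non-reductive representations under additional hypotheses. The Stein disc bundles over curves were determined by Diederich--Ohsawa \cite{DO} and Barrett \cite{Barrett}. Using a $1$-convexity theorem of Adachi--Lee--Seo \cite{ALS}, Takakura recently obtained two criteria for ball bundles. Let $c_\rho\in H^2(X,\R)$ be the Toledo class, that is, the first Chern class of the vertical tangent bundle along a smooth section.

\begin{theorem}[Takakura {\cite[Theorems~1.3 and~1.4]{Takakura}}]\label{thm:takakura}
Let $\Omega=\B^m$.
\begin{enumerate}
\item If $n=1$, then $E_\rho$ is weakly $1$-complete, and it is Stein if and only if it has no holomorphic section.
\item If $n\ge2$ and $\rho$ is reductive, then $E_\rho$ is Stein if and only if $c_\rho$ is a K\"ahler class.
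\end{enumerate}
\end{theorem}

We extend the first statement to all bounded symmetric domains. We extend the second both to non-reductive monodromy and to fibres of higher rank.

\subsection{Steinness over Compact Riemann Surfaces}

\begin{theorem}\label{thm:curve}
Let $E$ be a holomorphic fibre bundle over a connected compact Riemann surface whose fibre is any bounded symmetric domain. Then $E$ is weakly $1$-complete, and the following are equivalent:
\begin{enumerate}
\item $E$ is Stein;
\item $E$ has no holomorphic section;
\item $E$ contains no compact analytic subset of positive dimension.
\end{enumerate}
\end{theorem}

There is no hypothesis on the monodromy. The fibre may be reducible or exceptional.

\subsection{Steinness over Compact K\"ahler Manifolds}

The Toledo class does not detect Steinness once the rank of $\Omega$ exceeds one or reductivity is dropped (Example~\ref{ex:toledo}). We replace it by a class
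\[
 \kappa_\rho=\bigl[\,\|\db s_*\|^2+\|h\|^2\,\bigr]\in H^{1,1}(X,\R).
\]
Here $s_*$ is a pluriharmonic section for the semisimplification $\rho_*$ of $\rho$, and $h$ is a harmonic $1$-form which records the unipotent part of $\rho$. Both summands are closed semipositive $(1,1)$-forms; see Definition~\ref{def:kappa}. The class depends on some choices, but the next theorem shows that whether it is K\"ahler does not.

\begin{theorem}\label{thm:general}
For arbitrary $X$, $\Omega$ and $\rho$, the following are equivalent:
\begin{enumerate}
\item $\kappa_\rho$ is a K\"ahler class;
\item every compact subset of $E_\rho$ has a neighbourhood carrying a smooth strictly plurisubharmonic function;
\item $E_\rho$ carries no nonzero closed positive current of bidimension $(1,1)$ with compact support.
\end{enumerate}
Moreover, $E_\rho$ is Stein if and only if it is weakly $1$-complete and these conditions hold.
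\end{theorem}

For balls, weak $1$-completeness always holds. A non-reductive representation in $\Aut(\B^m)$ fixes a unique boundary point. Its \emph{dilation character} is the character $\pi_1(X)\to\R_{>0}$ by which it rescales the horospheres at that point.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball, or a product of balls, and let $\rho$ be arbitrary. Then $E_\rho$ is weakly $1$-complete, and it is Stein if and only if $\kappa_\rho$ is a K\"ahler class. If $\Omega$ is a ball, $n\ge2$, and $\rho$ is non-reductive with nontrivial dilation character, then $E_\rho$ is not Stein.
\end{theorem}

For fibres of arbitrary rank we obtain the following.

\begin{theorem}\label{thm:reductive}
Let $\Omega$ be any bounded symmetric domain.
\begin{enumerate}
\item If $\rho$ is reductive and $s$ is a pluriharmonic section, then $E_\rho$ is Stein if and only if $[\,\|\db s\|^2]$ is a K\"ahler class.
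\item For arbitrary $\rho$, if $E_{\rho_*}$ is Stein, then so is $E_\rho$.
\end{enumerate}
\end{theorem}

One case is not settled here. When $n\ge2$, $\Omega$ has an irreducible factor of rank at least two, and $\rho$ is non-reductive, we prove weak 1-completeness only under the hypotheses of Proposition~\ref{prop:dominated} or Proposition~\ref{prop:twostep}. We do not know whether it always holds. By Theorem~\ref{thm:general}, a positive answer would make $\kappa_\rho$ a complete Stein criterion.

The proofs use a family of sections $s_t$ which escapes to infinity linearly in $t$ and whose tension decays exponentially. The squared distance from $s_t$ is plurisubharmonic on larger and larger sets, and this gives Theorems~\ref{thm:general} and~\ref{thm:reductive}. For the remaining cases we compute on a Siegel domain of the third kind.

Several ingredients come from earlier work. Exhaustions built from harmonic sections go back to \cite{DO}, and Siegel domains were applied to non-reductive monodromy in \cite{Seo,Takakura}. From \cite{Takakura} we take the use of the Demailly--P\u aun criterion and the study of the squared norm on an affine bundle. Our normal form for non-reductive representations is that of Goldman--Millson and Simpson \cite{GM,Simpson}. Hodge-theoretic extension data were used to construct plurisubharmonic functions on covering spaces in \cite{EKPR}.

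\section{Preliminaries}

\subsection{The distance from a section}

Let $\omega$ be a K\"ahler form on $X$ and let $I$ be the complex structure of $X$. For a $1$-form $\alpha$ put $*\alpha=-\alpha\circ I$, and let $d^c=*d$ on functions. If $\alpha$ takes values in a Euclidean bundle, then
\[
 \|\alpha\|^2:=\langle\alpha\wedge*\alpha\rangle
\]
is a semipositive $(1,1)$-form. We check inequalities between $(1,1)$-forms on holomorphic discs, with standard frame $e_1,e_2$. On a disc, $dd^c$ is the Laplacian and $\|\alpha\|^2=|\alpha(e_1)|^2+|\alpha(e_2)|^2$. Forms on $X$ are pulled back to $E_\rho$ without change of notation.

For semipositive forms on $X$ we write
\[
 \alpha\preceq\alpha'\quad\text{if}\quad \alpha\le C\alpha'+dd^c\phi
 \ \text{ for some } C>0,\ \phi\in C^\infty(X).
\]
This relation is transitive and compatible with sums.

Let $G=\Aut(\Omega)$, with Lie algebra $\fg$. A point $z\in\Omega$ defines a Cartan decomposition $\fg=\fk_z\oplus\fp_z$, with $\fp_z=T_z\Omega$. The Killing form gives $\Omega$ a complete invariant K\"ahler metric of nonpositive curvature. We identify sections of $E_\rho$ with equivariant maps $\tX\to\Omega$.

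For a smooth section $s$, let $\partial s$ and $\db s$ be the complex linear and antilinear parts of $ds$. Let $\tau_s$ be the $s^*T\Omega$-valued $(1,1)$-form which gives, on each holomorphic disc, the tension field of $s$. Thus $s$ is pluriharmonic if and only if $\tau_s=0$. Put
\[
 r_s(x,w)=\operatorname{dist}(s(x),w).
\]
Then $r_s^2$ is a smooth exhaustion of $E_\rho$.

\begin{lemma}\label{lem:distance}
There is a semipositive $(1,1)$-form $\Lambda_s$ on $E_\rho$, positive on the fibres, such that
\begin{equation}\label{eq:distance}
 \tfrac12dd^cr_s^2\ \ge\ \Lambda_s+\|\db s\|^2-\langle\tau_s,\exp_s^{-1}w\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be parallel transport along the geodesic from $w$ to $s$. By the second variation formula, the Hessian of $\frac12\operatorname{dist}^2$ on $\Omega\times\Omega$, evaluated on a vector $(A,Y)$, is at least $|A-\Pi Y|^2$; compare \cite{SY}. Along a holomorphic disc in $E_\rho$, the map $w$ is holomorphic and hence harmonic. The chain rule therefore gives
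\[
 \tfrac12dd^cr_s^2\ge\|ds-\Pi\,dw\|^2-\langle\tau_s,\exp_s^{-1}w\rangle .
\]
Since $\Pi\,dw$ is complex linear, the first term is $\|\partial s-\Pi\,dw\|^2+\|\db s\|^2$. Take $\Lambda_s=\|\partial s-\Pi\,dw\|^2$.
\end{proof}

\begin{lemma}\label{lem:reductions}
The manifold $E_\rho$ is weakly $1$-complete in each of the following cases:
\begin{enumerate}
\item it carries a smooth function $\psi$, bounded below, with $dd^c\psi\ge\omega$;
\item its pull-back to a finite unramified cover of $X$ is a fibre product of weakly $1$-complete bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $(1+\operatorname{dist}^2)^{1/2}$ is convex on $\Omega\times\Omega$ and $1$-Lipschitz in each variable. Hence $dd^c(1+r_s^2)^{1/2}\ge-C\omega$ for any fixed smooth section $s$. So $(1+r_s^2)^{1/2}+C\psi$ is a plurisubharmonic exhaustion.

(2) Add the exhaustions of the factors, and then sum over the fibres of the covering.
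\end{proof}

By (2), when proving weak $1$-completeness we may assume that $\Omega$ is irreducible and that $\rho$ takes values in the identity component $G^0$.

\subsection{The class $\kappa_\rho$}\label{sec:kappa}

By the real Hilbert--Mumford criterion and Richardson's description of closed orbits \cite{Birkes,Richardson}, there is $H\in\fg$, with $\ad H$ diagonalizable over $\R$, such that
\[
 \rho_*(\gamma)=\lim_{t\to+\infty}e^{-tH}\rho(\gamma)e^{tH}
\]
exists for all $\gamma$ and defines a reductive representation. This is the semisimplification of $\rho$. If $\rho$ is reductive we take $H=0$. Let $\fg_k$ be the eigenspaces of $\ad H$, and scale $H$ so that the positive eigenvalues are at least $1$. Put $N=\exp\bigoplus_{k>0}\fg_k$. Then $\rho_*$ centralizes $H$, and $\rho(\gamma)\in N\rho_*(\gamma)$.

The set $\Omega_H=\{z: H\in\fp_z\}$ is a nonempty, closed, totally geodesic, $\rho_*$-invariant submanifold. By Corlette's theorem \cite{Corlette} there is a $\rho_*$-equivariant harmonic map $s_*\colon\tX\to\Omega$. The nearest-point projection to $\Omega_H$ does not increase energy, so we may assume that $s_*$ maps into $\Omega_H$. It is pluriharmonic by the theorem of Siu and Sampson \cite{Sampson}.

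The map $s_*$ gives the flat bundle $\tX\times_{\rho_*}\fg$ a metric and a Cartan decomposition $\fk\oplus\fp$. Its flat connection splits as $D=\nabla+\ad\Theta$, where $\nabla$ is metric and $\Theta=ds_*$ takes values in $\fp\cap\fg_0$. We have $\nabla\Theta=\nabla{*\Theta}=0$. The subbundles $\fg_k$ are mutually orthogonal and are preserved by $\nabla$ and $\ad\Theta$.

Let $\check D=\nabla-\ad\Theta$. Let $D^c$ be the conjugate of $\check D$ by the operator acting as $i^{p-q}$ on $(p,q)$-forms. Thus $D^c\xi=*\check D\xi$ for a section $\xi$, and a $1$-form $\alpha$ is $D^c$-closed if and only if $\check D{*\alpha}=0$. The real operators $D$ and $D^c$ are anticommuting derivations of the bracket.

We use the following facts for forms with values in $\fg_k$ \cite[\S2]{Simpson}.
\begin{itemize}
\item $D$ and $D^c$ have the same harmonic forms. In particular, every $D^c$-closed form is the sum of a $D^c$-exact form and a form which is closed for both operators.
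\item A form which is $D$-closed and $D^c$-exact is $D^cD$-exact.
\end{itemize}

Since $N$ is contractible, there is a smooth map $g\colon\tX\to N$ with $g(\gamma x)=\rho(\gamma)g(x)\rho_*(\gamma)^{-1}$. The form $\eta=g^{-1}dg=\sum_{k>0}\eta_k$ descends to $X$ and satisfies
\begin{equation}\label{eq:MC}
 D\eta_k=-\tfrac12\sum_{i+j=k}[\eta_i\wedge\eta_j].
\end{equation}

\begin{lemma}[cf.\ \cite{GM,Simpson}]
The map $g$ can be chosen so that $D^c\eta=0$.
\end{lemma}

\begin{proof}
Suppose that $D^c\eta_i=0$ for $i<k$. By \eqref{eq:MC}, the form $D^c\eta_k$ is $D$-closed. Hence it equals $D^cD\xi$ for a section $\xi$ of $\fg_k$. Replacing $g$ by $g\exp(-\xi)$ changes $\eta_k$ to $\eta_k-D\xi$ and leaves the lower components unchanged.
\end{proof}

Fix such a $g$. Write $\eta_k=h_k+D^c\xi_k$ with $h_k$ harmonic, and put $h=\sum h_k$ and $\beta=\|\db s_*\|^2$. The form $\|h\|^2$ is closed because
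\[
 d\langle h\wedge*h\rangle=\langle Dh\wedge*h\rangle-\langle h\wedge\check D{*h}\rangle=0.
\]
The complex structure $J$ of $\fp$ is $\nabla$-parallel. So $\db s_*=\frac12(\Theta-J{*\Theta})$ and $*\db s_*$ are $\nabla$-closed, and $\beta$ is closed too.

\begin{definition}\label{def:kappa}
We put $\kappa_\rho=[\beta+\|h\|^2]\in H^{1,1}(X,\R)$.
\end{definition}

For reductive $\rho$ we have $h=0$. If in addition $s_*$ is anti-holomorphic, then $\kappa_\rho$ is a positive multiple of $c_\rho$.

\begin{lemma}\label{lem:compare}
We have $\|\eta\|^2\preceq\|h\|^2$ and $\|h\|^2\preceq\|\eta\|^2$.
\end{lemma}

\begin{proof}
Let $\xi$ be a section of $\fg_k$. On a disc, put $\Theta_a=\ad\Theta(e_a)$, which is self-adjoint. Pluriharmonicity of $s_*$ gives $DD^c\xi=\sum_a(\nabla_a^2\xi-\Theta_a^2\xi)$. Therefore
\[
 dd^c|\xi|^2=2\sum_a\bigl(|\nabla_a\xi|^2+|\Theta_a\xi|^2\bigr)+2\langle DD^c\xi,\xi\rangle
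 \ge\|D^c\xi\|^2+2\langle DD^c\xi,\xi\rangle .
\]
Take $\xi=\xi_k$, so that $DD^c\xi=D\eta_k$. By \eqref{eq:MC},
\[
 \|\eta_k-h_k\|^2\le dd^c|\xi_k|^2+C\sum_{i<k}\|\eta_i\|^2 .
\]
The second assertion follows at once, and the first follows by induction on $k$.
\end{proof}

\subsection{Siegel domains of the third kind}\label{sec:siegel}

In this subsection $\Omega$ is irreducible, $\rho$ takes values in $G^0$, and $H\ne0$. We recall the Kor\'anyi--Wolf realization of $\Omega$ attached to $H$; see \cite{WK}, \cite[Ch.~III, \S\S3--4]{AMRT} and \cite[Ch.~III]{Satake}.

The restricted root system has type $C_r$ or $BC_r$. Write $H=\sum a_iH_i$, where the $H_i$ are the coroots of the long roots and
\[
 a_1=\dots=a_k>a_{k+1}\ge\dots\ge a_r\ge0 .
\]
Put $H'=H_1+\dots+H_k$. Let $L$ be the centralizer of $H'$ in $G^0$, and let $V$ and $U$ be the eigenspaces of $\ad H'$ for the eigenvalues $1$ and $2$. The parabolic subgroup $P=L\ltimes\exp(V\oplus U)$ contains $N$, and $L$ contains the centralizer of $H$ in $G^0$. Hence $\rho$ takes values in $P$. Since $U$ is the top eigenspace of $\ad H$, the group $N$ acts trivially on $U$.

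There are an $L$-invariant boundary component $F$ of $\Omega$, an $L$-invariant open convex cone $\cC\subset U$ containing no line, and an $L$-equivariant family $(J_y)_{y\in F}$ of complex structures on $V$, with the properties below. Here $F$ is a point or a bounded symmetric domain of smaller dimension than $\Omega$. We write $V_y^\pm\subset V_\C$ for the $\pm i$-eigenspaces of $J_y$.

\begin{enumerate}
\item[(S1)] The map $(y,\zeta,u)\mapsto\exp(u)\exp(\zeta)y$ into the compact dual identifies $\Omega$ smoothly with
\[
 \{(y,\zeta,u)\in F\times V\times U_\C:\ \im u\in\cC\}.
\]
The group $L$ acts on the three factors separately. For $b\in V$ and $c\in U$, the element $\exp(b+c)$ sends $(y,\zeta,u)$ to $(y,\zeta+b,u+c+\frac12[b,\zeta])$.
\item[(S2)] $\Omega_H\subset\Omega_{H'}=\{\zeta=0,\ \re u=0\}$.
\item[(S3)] The space $V_y^-$ depends holomorphically on $y$, and $[V_y^-,V_y^-]=0$. For $v\in V\setminus\{0\}$ we have $[J_yv,v]\in\overline{\cC}\setminus\{0\}$.
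\item[(S4)] A disc $(y,\zeta,u)$ is holomorphic if and only if $y$ is holomorphic, $\db\zeta\in V_y^-$, and $\db u=\frac12[\zeta,\db\zeta]$.
\end{enumerate}

To see (S4), translate a tangent vector back to $(y,0,0)$. It becomes $(dy,d\zeta,du-\frac12[\zeta,d\zeta])$, and there the tangent space is the complex direct sum $T_yF\oplus(V,J_y)\oplus U_\C$. For the ball $\{\im w>|z|^2\}$, the component $F$ is a point, $\zeta=z$, $u=w-i|z|^2$, and $[b,\zeta]=-4\im\langle\zeta,b\rangle$.

Let $\rho_L$ be the projection of $\rho$ to $L$. We regard $V$ and $U$ as flat bundles on $X$ by means of $\rho_L$, and put $E_F=\tX\times_{\rho_L}F$. The coordinate $y$ defines a holomorphic map $E_\rho\to E_F$ over $X$.

\subsection{The Demailly--P\u aun criterion}

We use the following form of \cite[Main Theorem~0.1]{DP}.

\begin{theorem}[Demailly--P\u aun]\label{thm:DP}
Let $\alpha$ be a closed semipositive $(1,1)$-form on $X$. If $[\alpha]$ is not K\"ahler, then $\int_Z\alpha^{\dim Z}=0$ for some irreducible analytic subset $Z\subset X$ of positive dimension.
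\end{theorem}

\section{Proofs of the main results}

\subsection{A family of sections and the general criterion}

For $t\ge0$, the map $s_t=g\,e^{tH}s_*$ is $\rho$-equivariant. Put
\[
 r_t=r_{s_t},\qquad \Lambda_t=\Lambda_{s_t},\qquad \eta^t=\sum_ke^{-kt}\eta_k .
\]
For fixed $x$, the curve $t\mapsto s_t(x)$ is a geodesic of speed $|H|$. In particular $|r_t-r_0|\le t|H|$.

\begin{proposition}\label{prop:basic}
There is a constant $C$, independent of $t\ge0$, such that on $E_\rho$
\begin{equation}\label{eq:basic}
 dd^cr_t^2\ \ge\ 2\Lambda_t+\beta+\bigl(t-C(1+r_0)\bigr)\|\eta^t\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Identify $s_t^*T\Omega$ with $\fp$ by means of $ge^{tH}$. The flat connection of $\rho$ becomes $D+\ad\eta^t$. Write $\eta^t=\eta^{\fk}+\eta^{\fp}$ according to the Cartan decomposition. Then $ds_t=\Theta+\eta^{\fp}$, and the Levi-Civita connection pulls back to $\nabla+\ad\eta^{\fk}$. In particular,
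\begin{equation}\label{eq:dbar}
 \tfrac12\beta-\|\eta^t\|^2\le\|\db s_t\|^2\le2\beta+2\|\eta^t\|^2 .
\end{equation}

On a disc, the $\fp$-component of the equation $D^c\eta^t=0$ reads
\[
 \sum_a\nabla_a\eta^{\fp}(e_a)=\sum_a[\Theta(e_a),\eta^{\fk}(e_a)].
\]
The terms containing $\Theta$ therefore cancel in the tension field:
\[
 \tau_{s_t}=\sum_a\Bigl(\nabla_a\eta^{\fp}(e_a)+[\eta^{\fk}(e_a),\Theta(e_a)+\eta^{\fp}(e_a)]\Bigr)
 =\sum_a[\eta^{\fk}(e_a),\eta^{\fp}(e_a)].
\]
Hence $|\tau_{s_t}|\le C\|\eta^t\|^2$.

For $Y\in\fg_k$ with $k>0$, we have $[H,Y^{\fp}]=kY^{\fk}$ and $|Y^{\fk}|^2=\frac12|Y|^2$. Also $\langle[A,B],H\rangle=\langle A,[H,B]\rangle$ for $A\in\fk$ and $B\in\fp$. Thus
\[
 \langle\tau_{s_t},H\rangle=\tfrac12\sum_kk\,e^{-2kt}\|\eta_k\|^2\ge\tfrac12\|\eta^t\|^2 .
\]
Finally, $\exp_{s_t}^{-1}s_0=-tH$, and $\exp_{s_t}^{-1}$ is $1$-Lipschitz because the curvature is nonpositive. So $|\exp_{s_t}^{-1}w+tH|\le r_0$, and
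\[
 -\langle\tau_{s_t},\exp_{s_t}^{-1}w\rangle\ge\bigl(\tfrac t2-Cr_0\bigr)\|\eta^t\|^2 .
\]
Insert this and \eqref{eq:dbar} in \eqref{eq:distance}.
\end{proof}

By \eqref{eq:dbar} and Lemma~\ref{lem:compare}, we also have
\begin{equation}\label{eq:s0}
 \|\db s_0\|^2\preceq\beta+\|h\|^2 .
\end{equation}

Below we use the regularized maximum of \cite[Lemma~I.5.18]{Demailly}, with all parameters equal to $1$. It preserves smoothness and plurisubharmonicity, and it is at least the maximum. An argument may be omitted wherever another argument exceeds it by at least $2$.

\begin{theorem}[= Theorem~\ref{thm:general}]
The following are equivalent: \textup{(1)} $\kappa_\rho$ is K\"ahler; \textup{(2)} there is a smooth strictly plurisubharmonic function near each compact subset of $E_\rho$; \textup{(3)} $E_\rho$ carries no nonzero compactly supported closed positive current of bidimension $(1,1)$. Moreover, $E_\rho$ is Stein if and only if it is weakly $1$-complete and these conditions hold.
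\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By the $\partial\db$-lemma and Lemma~\ref{lem:compare}, we have $\omega\le C_1(\beta+\|\eta\|^2)+dd^c\phi$ for some $C_1$ and $\phi$. Given a compact set, fix $t$ so large that the coefficient of $\|\eta^t\|^2$ in \eqref{eq:basic} exceeds $1$ near it. For this $t$ we have $\|\eta^t\|^2\ge c\|\eta\|^2$ with $c>0$. So for large $A$,
\[
 dd^c(Ar_t^2+\phi)\ge\Lambda_t+\omega>0
\]
near the compact set.

(2)$\Rightarrow$(3). This follows from Stokes' theorem.

(3)$\Rightarrow$(1). Let $\alpha=\beta+\|h\|^2$, and suppose that $[\alpha]$ is not K\"ahler. Take $Z$ as in Theorem~\ref{thm:DP}, of dimension $q$. Let $j\ge0$ be minimal with $\int_Z\alpha^{j+1}\wedge\omega^{q-j-1}=0$. Then
\[
 T=[Z]\wedge\alpha^j\wedge\omega^{q-j-1}
\]
is a nonzero closed positive current of bidimension $(1,1)$, and $\int T\wedge\alpha=0$. By \eqref{eq:s0}, $\int T\wedge\|\db s_0\|^2=0$.

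Diagonalizing $\alpha$ with respect to $\omega$ on $Z_{\rm reg}$ expresses $T$ as an integral of complex tangent lines against a positive measure. The differential $ds_0$ is complex linear on almost all of these lines. Hence $(s_0)_*T$ is positive of bidimension $(1,1)$. It is closed and compactly supported, and it is nonzero because it projects to $T$. This contradicts (3).

A Stein manifold is weakly $1$-complete and satisfies (2). Conversely, let $\Psi$ be a smooth plurisubharmonic exhaustion, and let $\psi_j\ge0$ be smooth and strictly plurisubharmonic near $\{\Psi\le j+2\}$. Take $A_j$ large. The regularized maximum of $\psi_j$ and $A_j(\Psi-j-1)$ equals the first function on $\{\Psi\le j\}$ and the second near $\{\Psi=j+2\}$. It therefore extends to a smooth plurisubharmonic function $\widetilde\psi_j\ge0$ on $E_\rho$. If $\varepsilon_j>0$ decreases fast enough, then $\Psi+\sum\varepsilon_j\widetilde\psi_j$ is a smooth strictly plurisubharmonic exhaustion.
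\end{proof}

\subsection{Reductive monodromy and semisimplification}

\begin{proposition}\label{prop:dominated}
If $\|h\|^2\preceq\beta$, then $E_\rho$ is weakly $1$-complete. This applies in particular if $\rho$ is reductive or if $[\beta]$ is K\"ahler.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compare}, there are $\varepsilon>0$ and $\phi\in C^\infty(X)$ with $\varepsilon\|\eta\|^2\le\beta+dd^c\phi$. Since $\|\eta^t\|^2\le e^{-2t}\|\eta\|^2$, inequality \eqref{eq:basic} gives
\[
 dd^c(r_t^2+\phi)\ge\bigl(\varepsilon-C(1+r_0)e^{-2t}\bigr)\|\eta\|^2 .
\]
Hence, for all large integers $j$, the function
\[
 \Phi_j=32^j\,(r_j^2+\phi-4^j)
\]
is plurisubharmonic on $W_j=\{r_0<2^{j+3}\}$. Since $|r_j-r_0|\le j|H|$, we also have, for $j\ge j_0$,
\[
 \Phi_j\le-2\ \text{ on }\{r_0\le2^{j-1}\},\qquad
 \Phi_j\ge2\cdot128^j\ \text{ on }\{r_0\ge2^{j+1}\},\qquad
 \Phi_j\le100\cdot128^j\ \text{ on }W_j .
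\]

At each point of $E_\rho$, let $\Psi$ be the regularized maximum of $0$ and of those $\Phi_j$, $j\ge j_0$, for which the point lies in $W_j$. By the first inequality, locally only finitely many indices contribute. By the other two, $\Phi_{j+1}\ge\Phi_j+2$ on $\{2^{j+2}\le r_0<2^{j+3}\}$, so $\Phi_j$ does not contribute near $\partial W_j$. Thus $\Psi$ is smooth and plurisubharmonic. It is an exhaustion by the second inequality.
\end{proof}

\begin{theorem}[= Theorem~\ref{thm:reductive}]
If $\rho$ is reductive and $s$ is a pluriharmonic section, then $E_\rho$ is Stein if and only if $[\,\|\db s\|^2]$ is K\"ahler. For arbitrary $\rho$, if $E_{\rho_*}$ is Stein, then so is $E_\rho$.
\end{theorem}

\begin{proof}
For reductive $\rho$ take $H=0$ and $s_*=s$, so that $\kappa_\rho=[\,\|\db s\|^2]$. Now apply Proposition~\ref{prop:dominated} and Theorem~\ref{thm:general}.

If $E_{\rho_*}$ is Stein, the first assertion shows that $[\beta]$ is K\"ahler. Then $\kappa_\rho$ is K\"ahler, and the same two results apply to $\rho$.
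\end{proof}

\subsection{Monodromy without dilation}\label{sec:nodilation}

We next treat the case in which $\beta$ gives no positivity at all. In this subsection we work in the setting of \S\ref{sec:siegel} and assume that
\begin{equation}\label{eq:holo}
 s_*\text{ is holomorphic.}
\end{equation}

By (S2) and (S4), the $u$-coordinate of $s_*$ is holomorphic and purely imaginary, hence constant. So $\rho_*$ fixes a point of $\cC$. The representations $\rho_*$ and $\rho_L$ agree on $U$, and point stabilizers in the linear automorphism group of $\cC$ are compact. Therefore $\rho_L$ preserves an inner product on $U$, and also a linear form $\ell$ which is positive on $\overline{\cC}\setminus\{0\}$.

Put $S(a,b)=\ell([b,a])$. This is a flat symplectic form on $V$, and
\[
 \langle a,b\rangle=S(a,J_y\overline b)
\]
is a Hermitian metric on $V_\C$ depending on $y$. By (S3), $|[J_yv,v]|\le C|v|^2$ for real $v$. Polarizing the symmetric bilinear map $[J_y\,\cdot,\cdot]$ gives
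\begin{equation}\label{eq:bracket}
 |[a,b]|\le C|a||b|,\qquad\text{with $C$ independent of $y$.}
\end{equation}

Choose smooth maps $f\colon\tX\to V$ and $\sigma\colon\tX\to U$ such that
\[
 \exp(f+\sigma)(\gamma x)=\rho(\gamma)\exp(f+\sigma)(x)\,\rho_L(\gamma)^{-1}.
\]
We may add to $\sigma$ any section of the flat bundle $U$. We may also add to $f$ any section of $V$, and then choose $\sigma$ again. The forms $df$ and $\alpha=d\sigma-\frac12[f,df]$ descend to $X$, and
\begin{equation}\label{eq:heis}
 d\alpha=-\tfrac12[df\wedge df].
\end{equation}
In particular, $S(df\wedge df)$ is exact on $X$.

Let $\pi^\pm$ be the projections to $V_y^\pm$, and set
\[
 v=\zeta-f,\qquad z=\pi^+v,\qquad u'=u-\sigma-\tfrac12[f,\zeta].
\]
By (S1), $(y,v,u')$ is the image of $(y,\zeta,u)$ under $\exp(-f-\sigma)$. Hence $|z|^2$ and $|u'|^2$ are functions on $E_\rho$.

From now on we compute along a holomorphic disc in $E_\rho$, and $\partial,\db$ denote derivatives with respect to its parameter. Let $\nabla=\pi^+d\pi^++\pi^-d\pi^-$, and let $\theta=\pi^+\partial\colon V^-\to V^+$. Since $V^-$ is a holomorphic subbundle,
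\[
 \partial=\nabla_\partial+\theta,\qquad \db=\nabla_{\db}+\overline\theta .
\]
The connection $\nabla$ preserves $S$ and $J$. On $V^+\simeq V_\C/V^-$ it is the Chern connection. Differentiating $[V^-,V^-]=0$ gives
\begin{equation}\label{eq:skew}
 [\theta b,b']+[b,\theta b']=0\qquad(b,b'\in V^-).
\end{equation}
It follows that $\overline\theta$ is the adjoint of $\theta$. Flatness gives $\nabla_{\db}\nabla_\partial=\nabla_\partial\nabla_{\db}+\theta\overline\theta$ on $V^+$.

By (S4),
\[
 \nabla_{\db}z=-a,\qquad\text{where } a:=\pi^+\db f .
\]
Differentiating twice, we obtain for any smooth real function $\mu$
\begin{equation}\label{eq:levi}
\begin{aligned}
 e^{-\mu}\partial\db\bigl(e^\mu|z|^2\bigr)
 ={}&|\nabla_\partial z+(\partial\mu)z|^2+|a|^2+|\overline\theta z|^2+|z|^2\partial\db\mu\\
 &-2\re\langle\nabla_\partial a+(\partial\mu)a,\,z\rangle .
\end{aligned}
\end{equation}
This is the Levi form computation of \cite[\S3.3]{Takakura}, for the metric multiplied by $e^\mu$.

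Two more identities will be needed. For a $V$-valued map $f'$ on the base, put
\begin{equation}\label{eq:lambda}
 \lambda(f')=|\pi^-\db f'|^2-|\pi^+\db f'|^2=-iS(\partial f',\db f').
\end{equation}
This does not depend on $y$. It is the value on the disc of the form $\frac14S(df'\wedge df')$. If $\partial\db f'=0$, then
\begin{equation}\label{eq:harm}
 \nabla_\partial(\pi^+\db f')=-\theta\pi^-\db f' .
\end{equation}

\begin{proposition}\label{prop:twostep}
Assume \eqref{eq:holo}. If $E_F$ is weakly $1$-complete and $f$ can be chosen pluriharmonic, then $E_\rho$ is weakly $1$-complete.
\end{proposition}

\begin{proof}
We first normalize $\sigma$. By \eqref{eq:heis}, the $(2,0)$-part of $d\alpha$ is a holomorphic $2$-form with values in the unitary flat bundle $U_\C$. It is $\partial$-exact, so it vanishes. Hence $d\alpha$ and $d{*\alpha}$ are exact forms of type $(1,1)$. Restricting to discs shows that $d{*\alpha}=dd^c\sigma$. By the $\partial\db$-lemma for unitary flat bundles, we may therefore assume that $\sigma$ is pluriharmonic. Likewise, there is $\phi\in C^\infty(X)$ with $\partial\db\phi=\lambda(f)$ on every disc.

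Put $q=\pi^+\partial f+\theta\overline z$. Then $\nabla_\partial z=\partial\zeta-q$ and $\overline q=\pi^-\db f+\overline\theta z$. By \eqref{eq:levi} with $\mu=0$, together with \eqref{eq:lambda} and \eqref{eq:harm},
\begin{equation}\label{eq:z}
 \partial\db(|z|^2+\phi)=|\partial\zeta-q|^2+|q|^2\ge\tfrac13\bigl(|\partial\zeta|^2+|q|^2\bigr).
\end{equation}

We now show that the same two quantities control $u'$. By (S4),
\begin{equation}\label{eq:u}
 2\partial\db u=[\partial\zeta,\db\zeta]+[\zeta,\partial\db\zeta],\qquad
 \partial\db\zeta=\theta\db\zeta+\overline\theta\partial\zeta .
\end{equation}
Since $f$ and $\sigma$ are pluriharmonic,
\[
 2\partial\db u'=[\partial\zeta,\db\zeta]+[v,\partial\db\zeta]-[\partial f,\db\zeta]-[\db f,\partial\zeta].
\]
By (S3) and \eqref{eq:skew}, we have $[v,\theta\db\zeta]=-[\theta\overline z,\db\zeta]$ and $[\partial f,\db\zeta]=[\pi^+\partial f,\db\zeta]$. Using these identities and their conjugates, we get
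\[
 2\partial\db u'=[\partial\zeta,\db\zeta]-[q,\db\zeta]-[\overline q,\partial\zeta].
\]
By \eqref{eq:bracket} and \eqref{eq:z}, $|\partial\db u'|\le C\,\partial\db(|z|^2+\phi)$. The function $(1+|\cdot|^2)^{1/2}$ is convex and $1$-Lipschitz on $U_\C$. Therefore
\[
 \Psi_1=(1+|u'|^2)^{1/2}+C(|z|^2+\phi)
\]
is plurisubharmonic.

Finally, \eqref{eq:u} and (S3) give $\partial\db\im u=\frac1{2i}[\partial\zeta,\db\zeta]\in-\overline{\cC}$. Let $\cC^*$ be the dual cone. Then
\[
 \Psi_2=\int_{\cC^*}e^{-\ell'(\im u)}\,d\ell'
\]
is a smooth positive plurisubharmonic function on $E_\rho$. It tends to infinity as $\im u=\im u'$ approaches $\partial\cC$. Let $\psi_F$ be a smooth plurisubharmonic exhaustion of $E_F$. Then $\Psi_1+\Psi_2+\psi_F$ is a plurisubharmonic exhaustion of $E_\rho$.
\end{proof}

\subsection{Ball bundles}

\begin{theorem}[= Theorem~\ref{thm:ball}]
If $\Omega$ is a product of balls, then $E_\rho$ is weakly $1$-complete, and it is Stein if and only if $\kappa_\rho$ is K\"ahler. If $\Omega$ is a ball, $n\ge2$, and $\rho$ is non-reductive with nontrivial dilation character, then $E_\rho$ is not Stein.
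\end{theorem}

\begin{proof}
The Stein criterion follows from weak $1$-completeness and Theorem~\ref{thm:general}. By Lemma~\ref{lem:reductions} and Proposition~\ref{prop:dominated}, we may assume that $\Omega$ is a ball and that $\rho$ is non-reductive. Then $\Omega_H$ is a geodesic. So $\Theta=d\varphi\cdot H$ for a real pluriharmonic function $\varphi$ on $\tX$, and $\beta=\frac12|H|^2d\varphi\wedge d^c\varphi$. The dilation character is trivial exactly when $d\varphi=0$.

Suppose that $d\varphi=0$. Then \eqref{eq:holo} holds, $F$ is a point, and $V$ is a unitary flat bundle. Choose $f$ so that $df$ is a harmonic form. Then $f$ is pluriharmonic by the K\"ahler identities, and Proposition~\ref{prop:twostep} applies.

Suppose that $d\varphi\not\equiv0$. If $n=1$, then $[\beta]$ is K\"ahler and Proposition~\ref{prop:dominated} applies. Let $n\ge2$. The $(2,0)$-parts of the equations $Dh_k=0$ and $\check D{*h_k}=0$ are
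\[
 \nabla^{1,0}h_k^{1,0}\pm k\,\partial\varphi\wedge h_k^{1,0}=0 .
\]
Hence $\partial\varphi\wedge h^{1,0}=0$, and so $\beta\wedge\|h\|^2=0$.

The form $(\alpha,\alpha')\mapsto\int_X\alpha\wedge\alpha'\wedge\omega^{n-2}$ on $H^{1,1}(X,\R)$ has Lorentzian signature, by the Hodge index theorem. The class $[\beta]$ is nonzero and isotropic. The class $[\,\|h\|^2]$ is orthogonal to it and has nonnegative square. Thus $[\,\|h\|^2]=c[\beta]$ for some $c\ge0$. So $\|h\|^2\preceq\beta$, and Proposition~\ref{prop:dominated} applies again. In this case $\kappa_\rho^2=(1+c)^2[\beta]^2=0$, so $E_\rho$ is not Stein.
\end{proof}

\begin{example}\label{ex:toledo}
Both hypotheses in Theorem~\ref{thm:takakura}(2), that $\rho$ be reductive and that $\Omega$ be a ball, are needed.
\begin{enumerate}
\item Let $X=\C^n/\Gamma$ be any complex torus and let $\Omega=\B^n$, so that $V\oplus U=\C^{n-1}\oplus\R$. The subspace $\R^{n-1}\oplus\R$ is an abelian subalgebra. Put $\rho(\gamma)=\exp(\re\gamma)$. Then $h=\eta=d\re x$, and $\|h\|^2$ is a K\"ahler form. So $E_\rho$ is Stein. However, $c_\rho=0$, because $\rho$ deforms to the trivial representation.
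\item Takakura \cite[\S3.2.2]{Takakura} gives a Stein disc bundle over an elliptic curve with reductive monodromy and $c_\rho=0$. The product of two copies is a Stein bidisc bundle over a surface, with reductive monodromy and vanishing Toledo class.
\end{enumerate}
\end{example}

\subsection{Bundles over compact Riemann surfaces}

Now let $n=1$. If $E_\rho$ has no holomorphic section, then \eqref{eq:s0} shows that $\kappa_\rho$ has positive degree, so it is K\"ahler. Theorem~\ref{thm:general} therefore gives the implication
\begin{equation}\label{eq:dichotomy}
 E_\rho\text{ weakly $1$-complete, without holomorphic section}\ \Longrightarrow\ E_\rho\text{ Stein}.
\end{equation}

To prove weak $1$-completeness, we return to the setting of \S\ref{sec:nodilation}. The flat bundle $V$ need not be unitary, and it may be impossible to choose $f$ harmonic. The next lemma isolates the obstruction.

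\begin{lemma}\label{lem:split}
Let $n=1$. Assume \eqref{eq:holo}, and suppose that $E_F$ has a holomorphic section. Then one can choose $f=f_1+f_2$, where $df_1$ and $df_2$ descend to $X$, in such a way that:
\begin{enumerate}
\item $\partial\db f_2=0$;
\item $\db f_1$ takes values in a holomorphic subbundle $\cA\subset V_\C$ which is zero or admits a Hermitian metric of positive curvature;
\item if $df_1\not\equiv0$, then $\int_XS(df_2\wedge df_2)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0$ be the holomorphic section, and write $J_0$, $V_0^\pm$, $\pi_0^\pm$ and $\theta_0$ for the corresponding objects. They make $V$ a polarized variation of Hodge structure of weight one. Let $V''$ be the largest $J_0$-invariant flat subbundle on which $J_0$ is parallel, and let $V'$ be its $S$-orthogonal complement. Then $V''$ is unitary. Put $\cA=V_0^-\cap V'_\C$.

We recall why $\cA$ is ample when it is nonzero; this is Fujita's decomposition, see \cite{CD}. Its curvature is $\overline\theta_0\theta_0\ge0$. Suppose that a nonzero quotient bundle has degree at most $0$. By the Gauss--Codazzi formula, the orthogonal complement $\mathcal B$ of its kernel is $\nabla$-parallel and is annihilated by $\theta_0$. Then $\mathcal B\oplus\overline{\mathcal B}$ is flat and $J_0$ is parallel on it, which contradicts the maximality of $V''$. So all nonzero quotient bundles of $\cA$ have positive degree. On a curve, such a bundle is ample \cite{Hartshorne}, and an ample bundle has a metric of positive curvature \cite{CF}.

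Choose $f$ so that $df$ is harmonic for the Hodge metric. By Deligne's theorem \cite[\S2]{Zucker}, the components of $df$ in
\[
 A^{1,0}(V_0^-),\qquad A^{1,0}(V_0^+)\oplus A^{0,1}(V_0^-),\qquad A^{0,1}(V_0^+)
\]
are harmonic, and hence closed. Let $df_1$ be the $V'$-part of the middle component. Then (2) holds.

The form $\partial f_2$ is the sum of the $V'$-part of the first component and the $(1,0)$-part of a harmonic form with values in the unitary bundle $V''$. Both summands are closed, and this proves (1).

Finally, $\db f_1\in\cA$, while $\pi_0^-\db f_2\in V''_\C$. Evaluating \eqref{eq:lambda} at $y_0$ gives $\lambda(f)=|\db f_1|^2+\lambda(f_2)$. Since $S(df\wedge df)$ is exact, (3) follows.
\end{proof}

\begin{proposition}\label{prop:curve}
In the situation of Lemma~\ref{lem:split}, suppose that $E_F$ is weakly $1$-complete and that $df_1\not\equiv0$. Then $E_\rho$ is weakly $1$-complete.
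\end{proposition}

\begin{proof}
We construct a function as in Lemma~\ref{lem:reductions}(1). Non-vertical tangent vectors are dense. It therefore suffices to compute along local holomorphic sections of $E_\rho$ over finitely many relatively compact coordinate discs covering $X$. Constants below are uniform over all such sections.

On $E_F$, the map
\[
 \Xi=\pi^+|_{\cA}\colon\cA\longrightarrow V_\C/V_y^-\simeq V_y^+
\]
is holomorphic. Give $\cA$ a metric of positive curvature, and put $\nu=|\Xi|^2$ (Hilbert--Schmidt norm). Since $V^+$ has seminegative curvature, there is $c>0$ with
\begin{equation}\label{eq:nu}
 \partial\db\nu\ge|\nabla_\partial\Xi|^2+c\,\nu,\qquad |\partial\nu|^2\le\nu\,\partial\db\nu .
\end{equation}
Write $a=a_1+a_2$, where $a_1=\Xi(\db f_1)$ and $a_2=\pi^+\db f_2$. The section $\db f_1$ depends only on the base point. Hence
\begin{equation}\label{eq:a1}
 |a_1|\le C\sqrt\nu,\qquad
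 |\nabla_\partial a_1|\le C\bigl(|\nabla_\partial\Xi|+|\Xi|\bigr)\le C'\sqrt{\partial\db\nu}.
\end{equation}

Apply \eqref{eq:levi} with $\mu=M\nu$, where $M$ is a large constant. By \eqref{eq:harm},
\[
 |\overline\theta z|^2-2\re\langle\nabla_\partial a_2,z\rangle\ge-|\pi^-\db f_2|^2 .
\]
Also $|a|^2\ge|a_2|^2-2|a_1||a_2|$. Using \eqref{eq:lambda}, we obtain
\[
 e^{-M\nu}\partial\db\bigl(e^{M\nu}|z|^2\bigr)
 \ge-\lambda(f_2)-2|a_1||a_2|+M|z|^2\partial\db\nu
 -2|z||\nabla_\partial a_1|-2M|z||\partial\nu||a| .
\]
By \eqref{eq:nu} and \eqref{eq:a1}, the three error terms satisfy
\begin{align*}
 2|a_1||a_2|&\le M^{-1}+MC^2\nu|a_2|^2,\\
 2|z||\nabla_\partial a_1|&\le\tfrac M2|z|^2\partial\db\nu+2C'^2M^{-1},\\
 2M|z||\partial\nu||a|&\le\tfrac M2|z|^2\partial\db\nu+2M\nu|a|^2 .
\end{align*}
The terms containing $z$ are thus absorbed by $M|z|^2\partial\db\nu$. The quantities $|a|$, $|a_2|$ and $(e^{M\nu}-1)/\nu$ are bounded on compact subsets of $E_F$. Therefore
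\[
 \partial\db\bigl(e^{M\nu}|z|^2\bigr)\ge-\lambda(f_2)-C''M^{-1}-b_M\,\nu,
\]
where $C''$ does not depend on $M$ and $b_M$ is a continuous function on $E_F$.

By Lemma~\ref{lem:split}(3), there are $\phi\in C^\infty(X)$ and $\varepsilon>0$ such that $-\lambda(f_2)+\partial\db\phi\ge2\varepsilon$ in each of our charts. Fix $M\ge C''/\varepsilon$. Let $\psi_F\ge0$ be a smooth plurisubharmonic exhaustion of $E_F$. Choose a smooth convex increasing function $\chi$ with $c\,\chi'(\psi_F+\nu)\ge b_M$ on $E_F$. By \eqref{eq:nu},
\[
 \psi=e^{M\nu}|z|^2+\phi+\chi(\psi_F+\nu)
\]
satisfies $\partial\db\psi\ge\varepsilon$. It is bounded below, so Lemma~\ref{lem:reductions}(1) applies to a multiple of $\psi$.
\end{proof}

\begin{theorem}[= Theorem~\ref{thm:curve}]
Every holomorphic fibre bundle $E$ over a connected compact Riemann surface whose fibre is a bounded symmetric domain is weakly $1$-complete. It is Stein if and only if it has no holomorphic section, and if and only if it contains no compact analytic subset of positive dimension.
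\end{theorem}

\begin{proof}
A Stein manifold contains no compact analytic subset of positive dimension, and the image of a holomorphic section is such a subset. In view of \eqref{eq:dichotomy}, it remains to prove weak $1$-completeness. We use induction on $\dim\Omega$, starting from the trivial case of a point.

By Lemma~\ref{lem:reductions}(2), we may assume that $\Omega$ is irreducible and that $\rho$ takes values in $G^0$. If $\rho$ is reductive, or if $\beta\not\equiv0$, then Proposition~\ref{prop:dominated} applies. Otherwise $H\ne0$ and \eqref{eq:holo} holds. By induction, $E_F$ is weakly $1$-complete. By \eqref{eq:dichotomy}, it is Stein or has a holomorphic section.

Suppose that $E_F$ is Stein. A sufficiently convex increasing function of a strictly plurisubharmonic exhaustion of $E_F$ satisfies $dd^c\psi\ge\omega$. Pull it back to $E_\rho$ and apply Lemma~\ref{lem:reductions}(1).

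Suppose that $E_F$ has a holomorphic section, and take $f=f_1+f_2$ as in Lemma~\ref{lem:split}. If $df_1\equiv0$, then $\partial\db f=0$ and Proposition~\ref{prop:twostep} applies. If $df_1\not\equiv0$, then Proposition~\ref{prop:curve} applies.
\end{proof}

\end{document}
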